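\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\cdim}{cdim}
\DeclareMathOperator{\ind}{ind}
\newcommand{\id}{\mathrm{id}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\phi}{\varphi}

\title[Canonical dimension of orthogonal grassmannians]
{Sharp bounds on canonical dimension of orthogonal grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $q$ be a non-degenerate $n$-dimensional quadratic form over a field of any
characteristic, and let $Q_i$, $1\leq i<n/2$, be its grassmannian of totally
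isotropic $i$-planes. Assume that $q$ has Witt index $i$ over the function field
of $Q_i$; the general case reduces to this one. If $2^e$ is the greatest common
divisor of the degrees of the closed points of $Q_i$, we show that
$$
e(n-2i)+\binom e2\;\leq\;\cdim_2Q_i\;\leq\;
\dim Q_i-2^e\sum_{k=n-2i}^{[(n-i-1)/2^e]}k,
$$
and that both bounds are attained for all $n$, $i$, $e$.
The case $e=i$ is Karpenko's theorem, conjectured by Mathews.
A $2$-incompressible $Q_i$ with given $e\leq i$ exists if and only if
$2^e(n-2i)\geq n-i$.

\bigskip
\noindent
{\bf Bornes optimales pour la dimension canonique des grassmanniennes orthogonales.}
Nous encadrons la $2$-dimension canonique d'une grassmannienne orthogonale
en fonction du pgcd des degr\'es de ses points ferm\'es.
Les deux bornes sont optimales, en toute caract\'eristique.
\end{abstract}

\maketitle

Theorem \ref{main}, at the end of this note, extends Karpenko's incompressibility
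theorem \cite[Theorem 7]{K} from orthogonal grassmannians of the largest possible
index to those of arbitrary index.

We first describe a set of integers whose sum is the canonical $2$-dimension.
We then compare this set with the index, and finally construct the extremal forms.
Fields have arbitrary characteristic, and our reference for quadratic forms and
Chow motives is \cite{EKM}.
The {\em index} $\ind Y$ of a variety $Y$ over a field $F$ is the greatest common
divisor of the degrees of its closed points.
If $Y$ is smooth, projective and irreducible, its {\em canonical $2$-dimension}
$\cdim_2Y$ is the least dimension of a closed subvariety of $Y$ which acquires a
$0$-cycle of odd degree over $F(Y)$.
Like the index, it depends only on the class of fields over which $Y$ has a point;
see \cite{canondim}.
One calls $Y$ {\em $2$-incompressible} if $\cdim_2Y=\dim Y$.

Let $q$ be a non-degenerate quadratic form on an $n$-dimensional $F$-vector space
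$V$, and let $Q_j$ be the variety of its totally isotropic $j$-planes.
Fix $i$ with $1\leq i<n/2$ and put
$$
X:=Q_i,\quad Q:=Q_1,\quad a:=n-2i,\quad b:=n-i-1,\quad S:=\{a,a+1,\dots,b\}.
$$
We write $\|I\|$ for the sum of the elements of a subset $I\subset S$.
Thus $|S|=i$ and $\|S\|=\dim X$.

The varieties $X$ and $Q$ are projective homogeneous, so each is rational over any
field over which it has a point.
Consequently, $q_{F(X)}$ has Witt index $i$ if and only if $q_L$ has Witt index $i$
for some field extension $L/F$.
In that case we call $q$ {\em admissible}.
Admissibility descends along all field extensions and ascends along purely
transcendental ones.

Let $T$ be the tautological bundle on $X$ and let $c_k:=c_k(V/T)\in\CH^kX$.
Pulling back along $\PP(T)\to Q$ and pushing forward along $\PP(T)\to X$ defines a
homomorphism $\phi\colon\CH Q\to\CH X$.
For the hyperplane class $h$ we have $\phi(h^j)=0$ if $j<i-1$, and
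$\phi(h^{i-1+k})=c_k$ if $k\geq0$.
In particular, $c_k=0$ for $k>b$.

A bar denotes passage to an algebraic closure.
For $0\leq j<i$, let $l_j\in\CH_j\bar Q$ be the class of a linear subspace, so that
$2l_j=h^{n-2-j}$.
Vishik's elementary classes \cite{V09} are
$$
z_k:=\phi(l_{b-k})\in\CH^k\bar X\qquad(k\in S).
$$
They are defined over any field over which $X$ has a point.
We put $z_k:=0$ for $k>b$, and $z_I:=\prod_{k\in I}z_k$ for $I\subset S$.
Then $2z_k=c_k$ for all $k\geq a$.
This determines $z_k$, because $\CH\bar X$ is torsion-free.

Suppose for a moment that $q=\HH\perp q'$, with $\HH$ a hyperbolic plane.
We mark the objects attached to $(q',i-1)$ with a prime, so that
$S'=S\setminus\{b\}$; for $i=1$ the variety $X'$ is a point.
Adding a fixed isotropic line of $\HH$ to a subspace gives an embedding
$\iota\colon X'\to X$, which identifies $X'$ with the fiber of $\PP(T)\to Q$ over
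that line.
Since $\iota^*T=T'\oplus\mathcal O$, we get
\begin{equation}
\label{iota}
\iota_*(1)=z_b,\qquad \iota^*(z_k)=z'_k\quad(k\in S').
\end{equation}

The following relations are well known, cf.\ \cite{BKT}, \cite{V09}.

\begin{lemma}
\label{relations}
We have $\deg z_S=1$, and $z_k^2=\sum_{j=1}^k(-1)^{j-1}c_{k-j}z_{k+j}$ for $k\in S$.
\end{lemma}

\begin{proof}
The first formula follows from \eqref{iota} by induction on $i$.
The bundle $T^\perp/T$ has class $[V]-[T]-[T^*]$ and rank $a<2k$.
The vanishing of its $2k$th Chern class reads
$$
c_k^2+2\sum_{j=1}^k(-1)^jc_{k-j}c_{k+j}=0.
$$
Division by $4$ gives the second formula.
\end{proof}

Put $\Ch:=\CH/2$.
For a smooth projective variety $Y$ over a field, let $N(Y)$ be the quotient of the
ring $\Ch Y$ by the radical of the pairing
$(\alpha,\beta)\mapsto\deg(\alpha\beta)\in\F_2$.
By the projection formula, pull-backs and push-forwards pass to these quotients.
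So $N$ is an additive functor on Chow motives with coefficients in $\F_2$.
A class vanishes in $N(Y)$ if it is supported on a closed subset without closed
points of odd degree.

Consider the graded algebra
$$
A:=\F_2[x_a,\dots,x_b]/(x_k^2-x_{2k})_{k\in S},
$$
where $x_k$ has degree $k$ and $x_k:=0$ for $k>b$.
It is a tensor product of truncated polynomial algebras, one for each maximal chain
$k,2k,4k,\dots$ in $S$.
Its monomial basis consists of the $2^i$ products $x_I:=\prod_{k\in I}x_k$,
$I\subset S$.
If $\deg\colon A\to\F_2$ denotes the coefficient of $x_S$, then
\begin{equation}
\label{dual}
\deg(x_Ix_{I'})=1\quad\Longleftrightarrow\quad I'=S\setminus I.
\end{equation}

\begin{prop}
\label{numerical}
Let $L/F$ be a field extension such that $q_L$ has Witt index $i$.
\begin{enumerate}
\item The classes $c_k$ with $k>0$ vanish in $N(X_L)$, and $x_k\mapsto z_k$ defines
an isomorphism $A\to N(X_L)$.
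\item The classes $h^j$ and $l_j$, $0\leq j<i$, form a basis of $N(Q_L)$.
The dual basis is obtained by exchanging $h^j$ with $l_j$.
\item If $Y$ is $X_L$ or $Q_L$, then $N(Y\times Z)=N(Y)\otimes N(Z)$ for every smooth
projective $L$-variety $Z$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $q_L=\HH\perp q'$.
For $1\leq j<n/2$ there is a motivic decomposition (\cite{Br}, \cite{CGM})
$$
M(Q_{j\,L})\simeq M(Q'_{j-1})\oplus M(Q'_j)(j)\oplus M(Q'_{j-1})(n-j-1).
$$
Iterate it, starting from $j=i$ and from $j=1$.
By Springer's theorem, $M(X_L)$ is a sum of $2^i$ Tate motives and of shifted motives
of varieties without closed points of odd degree.
The same holds for $M(Q_L)$, with $2i$ Tate motives.
This proves (3) and shows that $\dim N(X_L)=2^i$ and $\dim N(Q_L)=2i$.
Since $2(i-1)<\dim Q$, the only products of two classes in (2) which have non-zero
degree are the $h^jl_j$.
So (2) follows.

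Let $q_0$ be the anisotropic part of $q_L$.
Over the rational function field $L(t_1,\dots,t_i)$, the space $V$ has a subspace
$W$ of codimension $i$ on which $q$ restricts to the anisotropic form
$q_0\perp\langle t_1,\dots,t_i\rangle$.
The map from $T$ to the trivial bundle $V/W$ is an isomorphism away from the closed
set of planes meeting $W$ non-trivially.
By Springer's theorem, this set has no closed points of odd degree.
Hence $c_k$, $k>0$, is numerically trivial over $L(t_1,\dots,t_i)$, and therefore
over $L$.

Lemma \ref{relations} now gives a ring homomorphism $A\to N(X_L)$ compatible with
$\deg$.
It is injective by \eqref{dual}, and both sides have dimension $2^i$.
\end{proof}

Through Proposition \ref{weil}, we assume that $q$ is admissible.
Let $Z$ be a product of copies of $X$ and $Q$.
Then $N(Z_L)$ has a basis of external products of the classes $z_I$, $h^j$, $l_j$.
The coordinates of a class in this basis are intersection numbers, which may be
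computed over an algebraic closure.
So neither the ring $N(Z_L)$ nor the ring homomorphism $\Ch Z\to N(Z_L)$ depends on
the choice of $L$.
We call the elements of its image {\em rational}.
If $q_K$ is admissible, the {\em $K$-rational} elements of the same ring are defined
likewise, and they include the rational ones.

The form $q_{F(Z)}$ is admissible, because $F(X\times Z)/F(X)$ is purely
transcendental.
Let $\varepsilon\colon N(Z_L)\to\F_2$ be the projection onto the component of degree
$0$.
The K\"unneth formula over an algebraic closure shows that the restriction to the
generic fiber, $\Ch(X\times Z)\to\Ch X_{F(Z)}$, is compatible with
\begin{equation}
\label{fiber}
\id\otimes\varepsilon\colon A\otimes N(Z_L)\to A.
\end{equation}

Let $R\subset A$ be the graded subring of rational elements, and set
$$
J=J(q):=\{k\in S\mid x_k\notin R\}.
$$
Neither $J$ nor $\ind X$ changes under a purely transcendental extension $K/F$,
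since $\CH X\to\CH X_K$ is then surjective.

For $m\geq1$, number the factors of $A\otimes A^{\otimes m}=N(X_L^{m+1})$ by
$0,\dots,m$, and view this ring as an $A$-algebra through the factor $0$.
Writing $x_k^{(s)}$ for $x_k$ placed in the factor $s$, we have a ring homomorphism
$$
\theta\colon A^{\otimes m}\to A\otimes A^{\otimes m},\qquad
x_k^{(s)}\mapsto x_k^{(0)}+x_k^{(s)}\quad(1\leq s\leq m).
$$

\begin{lemma}
\label{products}
The images under $\theta$ of the monomials $x_{I_1}\otimes\dots\otimes x_{I_m}$ form
a basis of the $A$-module $A\otimes A^{\otimes m}$.
An element is rational if and only if its coordinates in this basis lie in $R$.
\end{lemma}

\begin{proof}
By Proposition \ref{numerical}, the class of $\PP(T)\subset X\times Q$ in
$A\otimes N(Q_L)$ is
$$
\sum_{j<i}\big(\phi(h^j)\otimes l_j+\phi(l_j)\otimes h^j\big)
=1\otimes l_{i-1}+\sum_{j<i}x_{b-j}\otimes h^j.
$$
In $A$, the element $\phi(h^j)$ is $1$ for $j=i-1$ and $0$ for all other $j$.
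Multiplying the displayed class by $1\otimes h^{k-a}$ and applying
$\id\otimes\phi$, we find that $1\otimes x_k+x_k\otimes1$ is rational for each
$k\in S$.
Thus the image of $\theta$ consists of rational elements.

Let $p\colon X^{m+1}\to X$ be the projection onto the factor $0$.
For a monomial $u$, the element $p_*\theta(u)$ is $1$ if
$u=x_S\otimes\dots\otimes x_S$ and is $0$ otherwise.
Let $u^*$ be obtained from $u$ by replacing each $I_s$ with its complement.
By \eqref{dual}, any relation $\gamma=\sum_ur_u\theta(u)$ with $r_u\in A$ implies
$r_u=p_*(\gamma\cdot\theta(u^*))$.
So the $\theta(u)$ are linearly independent over $A$, and they form a basis by a
dimension count.
The same formula shows that the $r_u$ are rational if $\gamma$ is.
The converse is clear.
\end{proof}

\begin{prop}
\label{J}
The elements $x_I$ with $I\cap J=\emptyset$ form a basis of $R$, and
$\cdim_2X=\|J\|$.
\end{prop}

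\begin{proof}
Define a linear map $\partial_k\colon A\to A$ by
$\partial_kx_I:=x_{I\setminus\{k\}}$ if $k\in I$, and $\partial_kx_I:=0$ otherwise.
Take $m=1$ in Lemma \ref{products}.
Since $1\otimes x_k=x_k\otimes1+\theta(x_k)$, the coordinate of $1\otimes r$ at
$\theta(x_k)$ is $\partial_kr$.
Hence $\partial_kR\subset R$.

We show by induction on $d$ that each monomial $x_I$ of a homogeneous $r\in R$ of
degree $d>0$ satisfies $I\cap J=\emptyset$.
For $k\in I$, the monomial $x_{I\setminus\{k\}}$ occurs in $\partial_kr$, so that
$I\setminus\{k\}$ does not meet $J$.
If $|I|\geq2$, it follows that $I\cap J=\emptyset$ and $x_I\in R$.
After subtracting these monomials from $r$, we are left with $0$ or $x_d$, and in the
latter case $d\notin J$.
This proves the first statement.

As $x_{S\setminus J}$ is rational, there is a subvariety $Y\subset X$ of dimension
$\|J\|$ such that $\deg([Y]\cdot z_J)$ is odd.
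The class $z_J$ is defined over $F(X)$, so $Y_{F(X)}$ has a $0$-cycle of odd degree.
Thus $\cdim_2X\leq\|J\|$.

Conversely, let $Y\subset X$ be a closed subvariety with a $0$-cycle of odd degree
over $F(X)$.
The closure of that cycle gives a class $\rho\in\Ch_{\dim X}(X\times X)$, supported
on $X\times Y$, with $p_*\rho=1$.
By Lemma \ref{products}, its image in $A\otimes A$ is $\sum_Ir_I\theta(x_I)$, where
$r_S=1$ and the other $r_I\in R$ are homogeneous of positive degree.
The latter are annihilated by $x_{S\setminus J}$, which has the top degree in $R$.
Therefore
$$
\deg\big(\rho\cdot(x_{S\setminus J}\otimes x_J)\big)=
\deg\big(\theta(x_S)\cdot(x_{S\setminus J}\otimes x_J)\big)=1.
$$
So the push-forward of $\bar\rho\cdot(z_{S\setminus J}\times1)$ to the second factor
is non-zero.
It has dimension $\|J\|$ and is supported on $\bar Y$, whence $\dim Y\geq\|J\|$.
\end{proof}

\begin{rem}
\label{credit}
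For $n=2i+1$, the set $J$ is Vishik's $J$-invariant \cite{V05}, in the convention of
\cite[\S88]{EKM}, and Proposition \ref{J} is known; see \cite[Theorem 90.3]{EKM} for
the canonical dimension.
Our argument adapts Vishik's.
Quotients of Chow rings such as $N$ are studied in his work \cite{V22}.

For arbitrary $i$ and characteristic $\ne2$, an {\em intermediate $J$-invariant} has
been introduced by Lavrenov, Sechin and Zhykhovich
\cite[Theorem 8.13 and Definition 8.19]{LSZ}, also by means of quotients of Chow
rings.
It records the shifts of the upper motive occurring in the motive of $Q_i$, and so
determines $\cdim_2Q_i$.
In characteristic $\ne2$, Proposition \ref{J} should therefore be credited to them.
We have included a proof because we need Lemma \ref{products} and all
characteristics.
Lemma \ref{pattern} and Proposition \ref{index}(1) below extend known properties of
the classical $J$-invariant \cite[\S88]{EKM}; for the second, compare also the proof
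of \cite[Corollary 6]{K}.
\end{rem}

\begin{lemma}
\label{pattern}
If $b-j\in J$, then $q$ has Witt index $j$ over some extension of $F$.
\end{lemma}

\begin{proof}
We use induction on $j$, for all admissible pairs $(q,i)$ at once.
If $q$ is isotropic, then $x_b$ is rational by \eqref{iota}.
This settles the case $j=0$.

Let $j>0$, so that $i\geq2$, and put $k:=b-j$.
Suppose that $x_k$ is $F(Q)$-rational, and lift a class representing it to
$\gamma\in\Ch^k(X\times Q)$.
The classes $l_s$, $s<i$, have codimension at least $b>k$.
So the image of $\gamma$ in $A\otimes N(Q_L)$ has the form
$\sum_{s<i}\alpha_s\otimes h^s$, and $\alpha_0=x_k$ by \eqref{fiber}.
Multiplying by $1\otimes h^{i-1}$ and applying $\id\otimes\phi$, we see that
$x_k\otimes1$ is rational, which contradicts $k\in J$.
Hence $k\in J(q_{F(Q)})$.

Write $q_{F(Q)}=\HH\perp q'$.
The pair $(q',i-1)$ is admissible.
If $x'_k$ were rational, then $\iota_*x'_k=x_kx_b$ would be $F(Q)$-rational,
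contradicting Proposition \ref{J}.
Thus $b'-(j-1)=k\in J(q')$.
By induction, $q'$ has Witt index $j-1$ over some extension of $F(Q)$.
\end{proof}

Since $\deg(c_a\cdots c_b)=2^i$, the index of $X$ divides $2^i$.
It constrains $J$ in two opposite directions.
For an integer $m$, we write $mS:=\{mk\mid k\in S\}$.

\begin{prop}
\label{index}
If $\ind X=2^e$, then
\begin{enumerate}
\item $|J|\geq e$;
\item $J\cap2^eS=\emptyset$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\beta\in\CH_{\|J\|}X$ represent $x_{S\setminus J}$.
The $0$-cycle class $\beta\cdot\prod_{k\in J}c_k$ on $X$ has degree
$2^{|J|}\deg(\bar\beta z_J)$, and $\deg(\bar\beta z_J)$ is odd.

(2) The index of a smooth variety is also the greatest common divisor of the degrees
of its separable closed points \cite[Theorem 9.2]{GLL}.
So $X$ has a point over a separable extension $M/F$ whose degree is an odd multiple
of $2^e$.
Let $G$ be the Galois group of a normal closure of $M/F$.
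Choose a Sylow $2$-subgroup of the subgroup fixing $M$, and a Sylow $2$-subgroup of
$G$ containing it.
Their fixed fields $E\supset F_1$ satisfy the following: $X(E)\ne\emptyset$,
$[E:F_1]=2^e$, and $[F_1:F]$ is odd.

For $k\in S$, the class $z_k$ comes from a class $\alpha\in\CH X_E$.
The Weil transfer of $\alpha$ is a cycle class on the Weil transfer
$\mathcal R_{E/F_1}(X_E)$, and over an algebraic closure it becomes the external
product of the $2^e$ conjugates of $\bar\alpha$ \cite{Weil}.
All these conjugates equal $z_k=c_k/2$.
Pull this class back along the diagonal $X_{F_1}\to\mathcal R_{E/F_1}(X_E)$ and push
it forward to $X$.
The result becomes $[F_1:F]\cdot z_k^{2^e}$ on $\bar X$.
Hence $x_{2^ek}=x_k^{2^e}$ is rational.
\end{proof}

The next statement is the key to sharpness.
It says that a point of degree $2^e$ can be adjoined without making any further
element of $A$ rational.

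\begin{prop}
\label{weil}
Let $E/F$ be a Galois extension of degree $m=2^e$ such that $q_E$ is admissible and
$J(q_E)=S$.
Let $K$ be the function field of $Y:=\mathcal R_{E/F}(X_E)$.
Then $q_K$ is admissible, $X$ has a point over an extension of $K$ of degree $m$, and
$J(q_K)=S\setminus mS$.
\end{prop}

\begin{proof}
Let $\Gamma$ be the Galois group.
We have $Y_E=(X^m)_E$, where $\Gamma$ acts on $E$ as usual and permutes the $m$
factors simply transitively.
As $K\subset E(X^m)$, the form $q_K$ is admissible.
The generic point of $Y$ gives a point of $X$ over the field $E\otimes_FK$.
So $\ind X_K$ divides $m$, and $J(q_K)\cap mS=\emptyset$ by Proposition
\ref{index}(2).

Let $r\in A$ be $K$-rational.
Lift a class representing $r$ to $\gamma\in\CH(X\times Y)$, and let $w$ be the image
of $\gamma_E$ in $A\otimes A^{\otimes m}$.
The coefficients of the monomials in $w$ are the residues modulo $2$ of the integers
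$\deg(\bar\gamma\cdot(z_{I_0}\times\dots\times z_{I_m}))$.
The group $\Gamma$ preserves degrees, fixes $\gamma_E$, and permutes the Chern
classes $c_k=2z_k$ of the last $m$ factors.
Hence $w$ is invariant under the permutation action of $\Gamma$ on those factors.

Since $J(q_E)=S$, the ring of $E$-rational elements of $A$ is $\F_2$.
By Lemma \ref{products} over $E$, we have $w=\theta(u)$ for some
$u\in A^{\otimes m}$.
The map $\theta$ is injective and $\Gamma$-equivariant, so $u$ is $\Gamma$-invariant.
By \eqref{fiber} over $E$,
$$
r=(\id\otimes\varepsilon)\theta(u)=\mu(u),
$$
where $\mu\colon A^{\otimes m}\to A$ is the multiplication.

Now $u$ is a sum of orbit sums of monomials, and $\mu$ is constant on each orbit.
An orbit with more than one element has even cardinality, so it contributes nothing
to $\mu(u)$.
A fixed monomial has the form $x_I\otimes\dots\otimes x_I$ and contributes
$x_I^m=\prod_{k\in I}x_{mk}$.
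Thus $r$ is a linear combination of the $x_I$ with $I\subset S\cap mS$.
In particular, $x_k$ is not $K$-rational for $k\in S\setminus mS$.
\end{proof}

By the {\em generic} $n$-dimensional form over $F$ we mean the following form over
the rational function field $F(t_1,\dots,t_n)$.
In characteristic $\ne2$, it is $\langle t_1,\dots,t_n\rangle$.
In characteristic $2$, it is $t_1[1,t_2]\perp t_3[1,t_4]\perp\dots$, with a last
summand $\langle t_n\rangle$ if $n$ is odd.
Here $[1,t]$ is the form $x^2+xy+ty^2$.

\begin{lemma}
\label{generic}
\begin{enumerate}
\item For the generic form and $0\leq j\leq n/2$, we have $\ind Q_j=2^j$, and $j$ is
the Witt index of the form over some field extension.
\item For any non-degenerate $n$-dimensional form $q$ over $F$, there is a tower of
quadratic extensions $F(t_1,\dots,t_n)=K_0\subset\dots\subset K_n$ such that $K_n/F$
is purely transcendental and the generic form becomes isomorphic to $q$ over $K_n$.
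\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) is standard, and we recall the argument.
Put $d:=[n/2]$.
The even Clifford algebra of the generic form is a division algebra of dimension
$2^{n-1}$.
Over a field over which $Q_d$ has a point, it acquires a module of dimension
$2^{n-1-d}$.
So $2^d$ divides $\ind Q_d$.
Since $\ind Q_0=1$ and $\ind Q_{j+1}$ divides $2\ind Q_j$, we get $\ind Q_j=2^j$.
If some $j<d$ did not occur as a Witt index, then $Q_j$ and $Q_{j+1}$ would have the
same index.

For (2), write $q$ in the same shape as the generic form, with coefficients
$\lambda_s\in F$ in place of $t_s$.
Put $K_s:=K_{s-1}(w_s)$, where $w_s^2+w_s=t_s+\lambda_s$ if the characteristic is $2$
and $s$ is even, and $w_s^2=t_s/\lambda_s$ otherwise.
Then $K_n=F(w_1,\dots,w_n)$, and the two forms are isomorphic over this field.
\end{proof}

Our last construction uses Hoffmann's idea \cite{H} of embedding a form generically
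into a Pfister form.

\begin{lemma}
\label{pfister}
Write $n=2^r+m$ with $0<m\leq2^r$, and suppose that $1\leq i-e\leq m<i$.
In any characteristic $\ne2$, there is an anisotropic admissible $n$-dimensional form
with $\ind X=2^e$ and $\cdim_2X\leq ea+\binom e2$.
\end{lemma}

\begin{proof}
Put $j:=i-e$ and $c:=2^r-j$.
Let $F_0$ be a field of the given characteristic.
Let $\pi:=\langle1,s_0\rangle\otimes\dots\otimes\langle1,s_r\rangle$, and let
$\psi=\psi_1\perp\psi_2$ be the generic form of dimension $a+2e$, with
$\dim\psi_1=c$ and $\dim\psi_2=m-j$.
All the variables are independent over $F_0$.
Let $F_1$ be generated over $F_0$ by $s_0,\dots,s_r$ and the variables of $\psi_1$.
Let $Z$ be the $F_1$-variety of totally isotropic $c$-planes in $\pi\perp-\psi_1$.

By Lemma \ref{generic}(2), the form $\psi_1$ becomes a subform of $\pi$ over an
extension of $F_1$ which is purely transcendental over $F_0(s_0,\dots,s_r)$.
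Over that extension $Z$ is rational and $\pi$ is anisotropic.
So $\pi$ is anisotropic over $F_1(Z)$.
Over this field we have $\pi\simeq\psi_1\perp-\tau$ with $\dim\tau=2^r+j$.
Let $F$ be obtained from $F_1(Z)$ by adjoining the variables of $\psi_2$.
Then $q:=\tau\perp\psi_2$ is anisotropic of dimension $n$ over $F$.

Let $P$ be the $F$-variety of totally isotropic $e$-planes in $\psi$.
The subforms $\tau\subset q$ and $\psi_1\subset\psi$ have codimension $m-j<e<i$.
So over a field over which $X$ or $P$ has a point, $\pi$ is isotropic, hence
hyperbolic, and $q\simeq j\HH\perp\psi$.
Thus $X$ and $P$ have points over the same fields.

The variety $Z$ is rational over $F_1(\sqrt{-s_0})$.
Hence $F$ lies in a purely transcendental extension of the field generated over $F_0$
by the variables of $\psi$.
By Lemma \ref{generic}(1), $\ind P=2^e$, and $\psi$ has Witt index $e$ over some
extension of $F$.
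Therefore $q$ is admissible, $\ind X=2^e$, and
$\cdim_2X=\cdim_2P\leq\dim P=ea+\binom e2$.
\end{proof}

We can now state the main theorem.
For $e=i$, both bounds in (1) equal $\dim Q_i$; this case is \cite[Theorem 7]{K}.
It had been conjectured by Mathews, who proved it for $i=2$ and odd $n$ in \cite{M}.
The case $e=g=1$ of (3) is the formula of Karpenko and Merkurjev \cite{KM} for the
canonical dimension of a quadric.
The invariant of \cite{LSZ} expresses $\cdim_2Q_i$ through rationality of cycles
(Remark \ref{credit}).
The theorem below determines the extreme values that actually occur for each index,
which to our knowledge had not been done.

\begin{thm}
\label{main}
Let $q$ be a non-degenerate quadratic form of dimension $n$ over a field $F$.
Let $1\leq i<n/2$, and suppose that $q_{F(Q_i)}$ has Witt index $i$.
Write $\ind Q_i=2^e$, so that $0\leq e\leq i$.
\begin{enumerate}
\item With an empty sum read as $0$, we have
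$$
e(n-2i)+\binom e2\;\leq\;\cdim_2Q_i\;\leq\;
\dim Q_i-2^e\sum_{k=n-2i}^{[(n-i-1)/2^e]}k.
$$
\item For all $n$, $i$, $e$ with $1\leq i<n/2$ and $0\leq e\leq i$, and in every
characteristic, each of these bounds is attained by some such form.
If $e\geq1$, the upper bound is attained by an anisotropic form.
\item Let $j_1>\dots>j_g$ be the integers smaller than $i$ which occur as Witt indices
of $q$ over extensions of $F$.
Then $e\leq g$ and
$$
\sum_{s=1}^e(n-i-1-j_s)\;\leq\;\cdim_2Q_i\;\leq\;\sum_{s=1}^g(n-i-1-j_s).
$$
In particular, $\cdim_2Q_i$ equals the last sum if $2^g$ divides the degree of every
closed point of $Q_i$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{J}, we have $\cdim_2X=\|J\|$.
By Proposition \ref{index}, the set $J$ has at least $e$ elements and lies in
$S\setminus2^eS$.
This gives (1).
By Lemma \ref{pattern}, it also lies in $\{b-j_1,\dots,b-j_g\}$, which gives (3).

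To attain the lower bound in (1), take $q=(i-e)\HH\perp\psi$ with $\psi$ generic of
dimension $a+2e$.
Then $X$ has points over the same fields as the variety of totally isotropic
$e$-planes in $\psi$, whose dimension is $ea+\binom e2$.
By Lemma \ref{generic}(1), $q$ is admissible and $\ind X=2^e$.
So the lower bound is an equality.
For $e=0$ the two bounds coincide.

It remains to attain the upper bound when $e\geq1$.
We first construct an anisotropic admissible form with $J=S\setminus2^eS$ for which
the index divides $2^e$.
Choose a Galois extension $E_0/F_0$ of degree $2^e$ in the given characteristic, and
let $\nu$ be the norm form of a quadratic subextension.
Put $d:=[n/2]$.
Over $F_1:=F_0(s_0,\dots,s_d)$, consider the form
$q_1:=s_1\nu\perp\dots\perp s_d\nu$, with an extra summand $\langle s_0\rangle$ if
$n$ is odd.
It is anisotropic, and it is split by $E_0$.

Let $q$ be the generic form over $F_1$, defined over $F:=F_1(t_1,\dots,t_n)$, and put
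$E:=E_0\otimes_{F_0}F$.
The form $q_E$ is again generic.
So it is admissible and $J(q_E)=S$, by Lemma \ref{generic}(1) and Proposition
\ref{index}(1).
Let $Y$ and $K=F(Y)$ be as in Proposition \ref{weil}.
Then $q_K$ is admissible, $J(q_K)=S\setminus2^eS$, and $\ind X_K$ divides $2^e$.

By Lemma \ref{generic}(2), there is an extension $M/F$, purely transcendental over
$F_1$, with $q_M\simeq q_{1\,M}$.
Hence $Q(M)=\emptyset$, whereas $Y(M)=X(E\otimes_FM)\ne\emptyset$.
By the Lang--Nishimura lemma, there is no rational map from $Y$ to $Q$.
In other words, $q_K$ is anisotropic.

To make the index exactly $2^e$, apply Lemma \ref{generic}(2) to $q_K$.
We obtain the generic form $\tilde q$ over $K$ and a tower of quadratic extensions
$K_0\subset\dots\subset K_n$.
The $i$th grassmannian of $\tilde q$ has index $2^i$ over $K_0$ and index $\ind X_K$
over $K_n$.
At each step of the tower the index is unchanged or halved.
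So it equals $2^e$ over some $K_s$.
Since $K_n/K$ is purely transcendental, the form $\tilde q_{K_s}$ is anisotropic and
admissible, and
$$
J(\tilde q_{K_s})\supset J(\tilde q_{K_n})=J(q_K)=S\setminus2^eS.
$$
By Proposition \ref{index}(2), this inclusion is an equality.
So $\tilde q_{K_s}$ attains the upper bound.
\end{proof}

\begin{cor}
\label{cor}
Fix a characteristic and integers $1\leq i<n/2$ and $0\leq e\leq i$.
Consider the $n$-dimensional forms as in Theorem \ref{main} with $\ind Q_i=2^e$.
The variety $Q_i$ is $2$-incompressible for all of them if and only if $e=i$.
It is $2$-incompressible for at least one of them if and only if
$2^e(n-2i)\geq n-i$.
In particular, for $n\geq3i$ there is a $2$-incompressible $Q_i$ of index $2$.
\end{cor}

\begin{proof}
The lower bound equals $\dim Q_i$ exactly when $e=i$.
The upper bound does so exactly when $2^ea>b$.
\end{proof}

\begin{rem}
The theorem applies to all orthogonal grassmannians, as follows.
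If $q_{F(Q_i)}$ has Witt index $j>i$, then $Q_i$ and $Q_j$ have points over the same
fields, and we replace $i$ by $j$.

This leaves the case $i=n/2$.
Let $P$ be the maximal grassmannian of a non-degenerate subform of $q$ of dimension
$n-1$, and let $K$ be the discriminant algebra of $q$.
Then $Q_{n/2}$ is $P_K$, viewed as an $F$-variety \cite[\S85]{EKM}.
If $K$ is split, we apply the theorem to $P$.
If $K$ is a field, we apply it to the $K$-variety $P_K$.
Viewing $P_K$ over $F$ doubles the index.
It does not change the canonical $2$-dimension: for a closed subvariety
$Y\subset P_K$, the scheme $Y\times_FK(P)$ is the disjoint union of the base changes
from $K$ of $Y$ and of its conjugate.
\end{rem}

\begin{rem}
For $e<i$, the forms used above to attain the lower bound are isotropic.
Lemma \ref{pfister} supplies anisotropic ones when the characteristic is not $2$ and
$i-e\leq m<i$, where $n=2^r+m$ and $0<m\leq2^r$.
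In particular, for $i>m$ the number $2^i$ in Karpenko's theorem cannot be lowered
even for anisotropic forms.
We do not determine the best lower bound for anisotropic forms in the remaining
cases.
Nor do we list all the values taken between the two bounds; for $n=2i+1$ this is tied
to Vishik's question \cite{V05} of which sets occur as $J$-invariants.
\end{rem}

\end{document}
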